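\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\Rtri}{R_{\mathrm{ind}}^{\Delta}}
\newcommand{\indarrow}{\xrightarrow{\mathrm{ind}}}
\newcommand{\non}{\overline{e}}

\begin{document}

\title{Coloring triangles in graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Rtri(F)$ be the least order of a graph in which every $2$-coloring of the
triangles produces an induced copy of $F$ whose triangles all have the same
color. Basu, R\"odl and Sales proved a triple exponential bound on $\Rtri(F)$
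when no two triangles of $F$ share an edge. We give a short proof that
$\Rtri(F)\le 2^{2^{6n}}$ for every graph $F$ on $n$ vertices. The proof finds
many monochromatic cliques in a dense random graph and then deletes the
unwanted edges one at a time.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $[m]$ stands for $\{1,\dots,m\}$ and $X^{(k)}$ for the family of
$k$-element subsets of $X$. A \emph{$k$-graph} $T$ consists of a vertex set
$V(T)$ and an edge set contained in $V(T)^{(k)}$. Its \emph{Ramsey number}
$R(T)$ is the least $m$ such that, for every $2$-coloring of $[m]^{(k)}$, some
injection $V(T)\to[m]$ sends all edges of $T$ to sets of one color. These
numbers are finite by Ramsey's theorem~\cite{Ramsey}. Erd\H{o}s and
Szekeres~\cite{ES} showed that $R(K_n)\le 4^n$, and Erd\H{o}s and
Rado~\cite{ER} deduced that every $3$-graph $T$ on $n$ vertices satisfies
\begin{equation}\label{eq:ER}
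  R(T)\le 2^{2^{4n}}.
\end{equation}

The induced Ramsey theorem~\cite{D75,EHP,Rodl} provides, for every graph $F$,
a graph in which each $2$-coloring of the edges contains a monochromatic
induced copy of $F$. Arag\~ao, Campos, Dahia, Filipe and
Marciano~\cite{ACDFM} recently proved that exponentially many vertices in
$|V(F)|$ suffice, as Erd\H{o}s had conjectured. For hypergraphs, Conlon,
Dellamonica, La~Fleur, R\"odl and Schacht~\cite{CDFRS} bounded the induced
Ramsey number by a power of the ordinary one.

This note concerns the variant in which triangles are colored. Write
\[
  G\indarrow (F)^{\Delta}
\]
if every $2$-coloring of the triangles of $G$ admits an induced copy of $F$
whose triangles all have the same color, and let $\Rtri(F)$ be the least order
of such a graph $G$. Deuber~\cite{Deuber} and Ne\v{s}et\v{r}il and
R\"odl~\cite{NR} proved that $\Rtri(F)$ is finite, and a double exponential
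upper bound was conjectured in~\cite{CDFRS} and again in~\cite{BRS}. Denote by
$\cK_3(F)$ the $3$-graph on $V(F)$ whose edges are the triangles of $F$. It is
\emph{linear} if no two triangles of $F$ share an edge. The main result of
Basu, R\"odl and Sales~\cite{BRS} treats this case.

\begin{thm}[\cite{BRS}]\label{thm:BRS}
Every $n$-vertex graph $F$ with $\cK_3(F)$ linear satisfies
\[
  \Rtri(F)\le 2^{2^{2^{40n}}}.
\]
\end{thm}

Our purpose is to give a short proof of Theorem~\ref{thm:BRS}. The argument
makes no use of linearity, and it compares $\Rtri(F)$ directly with an
ordinary Ramsey number.

\begin{thm}\label{thm:main}
Let $F$ be any graph on $n$ vertices and let $m=R(\cK_3(F))$. Then
\[
  \Rtri(F)\le m^{3n^2}.
\]
\end{thm}

We remark that $\Rtri(F)\ge m$, since a coloring of all triples of $V(G)$ in
particular colors the triangles of $G$. Combining Theorem~\ref{thm:main} with
\eqref{eq:ER} and the inequality $3n^2\le 2^{2n}$, we obtain the following
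bound. It contains Theorem~\ref{thm:BRS} and confirms the conjecture above.

\begin{cor}\label{cor:main}
Every graph $F$ on $n$ vertices satisfies $\Rtri(F)\le 2^{2^{6n}}$.
\end{cor}

Section~\ref{sec:outline} outlines the argument and fixes notation. In
Section~\ref{sec:cliques} we choose the host graph and count its monochromatic
cliques, and in Section~\ref{sec:main} we prove Theorem~\ref{thm:main}.
Section~\ref{sec:remarks} records two further consequences. The appendices
contain a standard estimate for random graphs and, for completeness, the proof
of~\eqref{eq:ER}. The only results we use without proof are Hoeffding's
inequality and the bound $R(K_n)\le 4^n$.

\section{Proof Outline and Notation}\label{sec:outline}

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}
The host $G$ is a random graph in which each pair is a \emph{non-edge} with
probability $p=m^{-2}$. Given a coloring of its triangles, we proceed in two
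steps.
\begin{enumerate}[label=\upshape(\Roman*)]
\item\label{I} The graph $G$ is so dense that $m$ random vertices form a clique
with probability at least $1/4$. By the definition of $m$, it follows that $G$
has many copies of $K_n$ in which the triangles of $F$ all have the same color,
say blue (Lemma~\ref{lem:cliques}).
\item\label{II} We pass from $K_n$ to $F$ by deleting the non-edges $uv$ of $F$
one at a time. Since no triangle of $F$ contains both $u$ and $v$, we may take
two copies that agree outside $\{u,v\}$ and combine the image of $u$ in the
first with the image of $v$ in the second. The triangles of $F$ stay blue, and
about a $p$-fraction of the pairs so obtained are non-edges of $G$
(Lemma~\ref{lem:delete}).
\end{enumerate}

The plan of first finding many monochromatic cliques in a random graph, by
averaging, is taken from~\cite{BRS}. There the host is $G(N,1/2)$, and the
Erd\H{o}s--Rado argument has to be repeated inside it. The cliques are then
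regularized by a density increment, which costs the third exponential, and $F$
is found with an embedding lemma for linear hypergraphs. The choice of a very
dense host removes the first of these three ingredients, and step~\ref{II}
replaces the other two.

Step~\ref{II} is a version of the edge-by-edge proof of the graph counting
lemma (see~\cite[Section~4.5]{Zhao}). For edge colorings, Zhong, Kashima and
Mao~\cite[Lemma~2.2]{ZKM} also run that argument on the non-edges alone, and
random graphs with few non-edges appear in the work of Nenadov~\cite{Nenadov}
on induced Ramsey numbers. The observation needed here is that the same
argument preserves the colors of the triangles of $F$.

\subsection{Notation}
Let $G$ be a graph on a vertex set $V$. For sets $A,B\subseteq V$, which may
intersect, $\non(A,B)$ is the number of pairs $(a,b)\in A\times B$ such that
$a$ and $b$ are distinct and non-adjacent.

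We assume that $V(F)=[n]$. Suppose that the triangles of $G$ are colored red
and blue, and let $H$ be a graph on $[n]$ with $E(F)\subseteq E(H)$. For a
color $c$, let $\cC_c(H)$ be the set of tuples $(x_1,\dots,x_n)\in V^n$ such
that
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{a} for every pair $\{i,j\}\in[n]^{(2)}$, the vertices $x_i$ and
$x_j$ are distinct, and they are adjacent in $G$ if and only if
$\{i,j\}\in E(H)$;
\item\label{b} for every triangle $\{i,j,k\}$ of $F$, the triangle
$\{x_i,x_j,x_k\}$ has color $c$.
\end{enumerate}
Note that \ref{b} refers to $F$ and not to $H$. Our goal is to show that
$\cC_c(F)\neq\varnothing$ for some color $c$.

\section{Many Monochromatic Cliques in a Dense Random Graph}\label{sec:cliques}

In this section we carry out step~\ref{I}. If $n\le2$, then $F$ has no
triangles and $\Rtri(F)=n=m$, so Theorem~\ref{thm:main} is trivial. From now on
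we assume that $m\ge n\ge3$ and set
\[
  N=m^{3n^2}\qquad\text{and}\qquad p=m^{-2}.
\]

\subsection{The host graph}
We need just one property of the random graph $G(N,1-p)$. The routine
verification is in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:host}
There is a graph $G$ on a set $V$ of $N$ vertices such that
\begin{equation}\label{eq:disc}
  \bigl|\,\non(A,B)-p|A||B|\,\bigr|\le 3N^{3/2}
  \qquad\text{for all } A,B\subseteq V.
\end{equation}
\end{lemma}

Fix such a graph $G$, together with an arbitrary red--blue coloring of its
triangles.

\subsection{Counting cliques}

\begin{lemma}\label{lem:cliques}
There is a color $c$ with $|\cC_c(K_n)|\ge N^n/(8m^n)$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_m\in V$ uniformly and independently. By~\eqref{eq:disc}
with $A=B=V$, and since $\sqrt N\ge 8m^2$, two given vertices $z_i,z_j$ with
$i\ne j$ are equal or non-adjacent with probability
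\[
  \frac{N+\non(V,V)}{N^2}\le p+\frac{4}{\sqrt N}\le\frac{3}{2m^2}.
\]
Hence $z_1,\dots,z_m$ form a clique of order $m$ with probability at least
$1-\binom m2\frac{3}{2m^2}\ge\frac14$. When they do, all their triples are
colored, so the definition of $m$ gives a color $c$ and an injection
$\sigma\colon[n]\to[m]$ with
\[
  (z_{\sigma(1)},\dots,z_{\sigma(n)})\in\cC_c(K_n).
\]
There are at most $2m^n$ pairs $(c,\sigma)$, so for one of them this event has
probability at least $1/(8m^n)$. For a fixed $\sigma$, the tuple above is
uniformly distributed on $V^n$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $c$ be the color given by Lemma~\ref{lem:cliques}, and write $\cC$ for
$\cC_c$. The following lemma is step~\ref{II}.

\begin{lemma}[Deletion lemma]\label{lem:delete}
Let $H$ be a graph on $[n]$ with $E(F)\subseteq E(H)$, and let
$e\in E(H)\setminus E(F)$. Then
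\[
  |\cC(H-e)|\ge p\,|\cC(H)|-3N^{n-1/2}.
\]
\end{lemma}

\begin{proof}
After relabeling, we may assume that $e=\{1,2\}$. For $y\in V^{n-2}$, let
\begin{align*}
  A_y&=\{a\in V:\ (a,b',y)\in\cC(H)\text{ for some }b'\in V\},\\
  B_y&=\{b\in V:\ (a',b,y)\in\cC(H)\text{ for some }a'\in V\}.
\end{align*}
Clearly $\sum_y|A_y||B_y|\ge|\cC(H)|$.

We claim that $(a,b,y)\in\cC(H-e)$ whenever $a\in A_y$ and $b\in B_y$ are
distinct and non-adjacent. Condition~\ref{a} holds for the pair $e$ by
assumption. Every other pair misses one of the indices $1$ and $2$, and so does
every triangle of $F$, because $e\notin E(F)$. On such a set of indices,
$(a,b,y)$ agrees with a member $(a',b,y)$ or $(a,b',y)$ of $\cC(H)$, and so it
inherits the required condition. This proves the claim. By~\eqref{eq:disc}, we
conclude that
\[
  |\cC(H-e)|\ge\sum_{y}\non(A_y,B_y)
  \ge\sum_{y}\bigl(p|A_y||B_y|-3N^{3/2}\bigr)
  \ge p\,|\cC(H)|-3N^{n-1/2}.\qedhere
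\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from $K_n$, delete the $s\le\binom n2$ non-edges of $F$ one after
another, applying Lemma~\ref{lem:delete} each time. We have
$p^s\ge m^{-n(n-1)}$ and $1+p+p^2+\cdots\le2$, so Lemma~\ref{lem:cliques} gives
\begin{equation}\label{eq:final}
  |\cC(F)|\ge p^s|\cC(K_n)|-6N^{n-1/2}
  \ge\left(\frac{1}{8m^{n^2}}-\frac{6}{\sqrt N}\right)N^n.
\end{equation}
The right-hand side is positive, since
$\sqrt N/m^{n^2}=m^{n^2/2}\ge 3^4>48$. Any member of $\cC(F)$ is an induced
copy of $F$ in $G$ with all its triangles of color $c$. As the coloring was
arbitrary, $G\indarrow(F)^\Delta$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Larger cliques and more colors}
The proof used only one fact about a triangle of $F$, namely that it contains
no non-edge of $F$. It therefore applies to $q$-colorings of the copies of
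$K_r$, for any $q,r\ge2$. Let $n\ge3$, let $m$ be the $q$-color Ramsey number
of the $r$-graph on $V(F)$ formed by the $r$-cliques of $F$, and take
$N=q^2m^{3n^2}$. The only change is that the constant $8$ in
Lemma~\ref{lem:cliques} and in~\eqref{eq:final} becomes $4q$, and the
right-hand side of~\eqref{eq:final} remains positive.

Put $t_0(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. Erd\H{o}s and Rado~\cite{ER} proved
that $m\le t_{r-1}(Cn)$ for some $C=C(r,q)$. For $r\ge3$, the host graph thus
has at most $t_{r-1}(C'n)$ vertices, where $C'=C'(r,q)$. This proves the
conjecture in the concluding section of~\cite{BRS} for every $r\ge3$. The case
$r=2$ of that conjecture is the theorem of~\cite{ACDFM}, which our argument
does not recover.

\subsection{Graphs with smaller Ramsey numbers}
Theorem~\ref{thm:main} improves on Corollary~\ref{cor:main} whenever
$\cK_3(F)$ has a small Ramsey number. For example, suppose that $n\ge3$ and
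that $V(F)$ is the disjoint union of an independent set $B$ and a set $A$
spanning no triangle. For such graphs, \cite[Theorem~1.2]{BRS} gives
$\Rtri(F)\le 2^{2^{O(n\log n)}}$. Here every triangle has two vertices in $A$
and one in $B$. Color the triples of a disjoint union $X\cup Y$, where
$|X|=4^n$ and $|Y|=2n\binom{4^n}{n}$. Each $y\in Y$ induces a coloring of
$X^{(2)}$, which has a monochromatic $n$-set, and some $n$ vertices of $Y$
share both this set and its color. Hence
$R(\cK_3(F))\le|X|+|Y|\le2^{3n^2}$, and we obtain $\Rtri(F)\le2^{9n^4}$.

\appendix

\section{Proof of Lemma~\ref{lem:host}}\label{app:random}

Hoeffding's inequality~\cite{Hoeffding} states that a sum $X$ of $M$
independent random variables with values in $[0,2]$ satisfies
$\PP(|X-\EE X|\ge t)\le2\exp(-t^2/(2M))$ for all $t>0$.

Let each pair of vertices be a non-edge independently with probability $p$. For
fixed $A$ and $B$, the variable $X=\non(A,B)$ is such a sum with
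$M=\binom N2\le N^2/2$, and $\EE X=p(|A||B|-|A\cap B|)$ is within $N$ of
$p|A||B|$. Taking $t=2N^{3/2}$, we see that \eqref{eq:disc} fails for $(A,B)$
with probability at most $2e^{-4N}$. There are $4^N$ pairs $(A,B)$, and
$4^N\cdot2e^{-4N}<1$.\qed

\section{Proof of inequality~\eqref{eq:ER}}\label{app:ER}

We recall the argument of~\cite{ER}. Let $\ell=4^n$, and $2$-color the triples
of a set $S_0$ of size $2^{\ell^2}=2^{2^{4n}}$. For $j=1,\dots,\ell$ in turn,
pick $x_j\in S_{j-1}$, classify the elements $v\in S_{j-1}\setminus\{x_j\}$ by
the colors of the $j-1$ triples $\{x_i,x_j,v\}$ with $i<j$, and let $S_j$ be a
largest class. Inductively,
$|S_j|\ge2^{-j}|S_{j-1}|\ge2^{\ell(\ell-j)}$, so all the sets $S_j$ are
nonempty.

For $i<j$, give the pair $\{i,j\}$ the common color of the triples
$\{x_i,x_j,v\}$ with $v\in S_j$. This is the color of $\{x_i,x_j,x_k\}$ for
every $k>j$. Since $R(K_n)\le\ell$, some $n$-set $I\subseteq[\ell]$ has all its
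pairs of one color, and then all triples of $\{x_i: i\in I\}$ have that color
as well.\qed

\end{document}
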